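# On polynomial time estimation in change plane regression under arbitrary designs and heavy tailed errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of change plane regression concerns global minimizers of criteria that are NP-hard to minimize. This paper asks what can be achieved in polynomial time. The first part shows that the two-regime model, with unknown slopes and an unknown separating hyperplane, can be learned in time polynomial in the dimension and the inverse accuracy under *every* covariate distribution. The errors are symmetric, have an unknown law, and need not have any moments. The result extends to max-affine regression with a fixed number of pieces and, under a separation condition, to a fixed number of polyhedral regimes. The second part concerns the parameters when the dimension $p$ grows at most like a small power of $n$. If the mass between two hyperplanes is comparable to their angle, a sequence of convex programs estimates the plane at the minimax rate $p/n$, with no logarithmic factor. If that mass is only bounded below, as is usually assumed, a planted clique hypothesis rules out any polynomial time rate substantially better than $n^{-1/2}$.

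## 1 Introduction

In change plane regression an unknown hyperplane divides the covariate space, and the response follows a different linear model on each side:
$$
Y=f_0(X,Z)+\xi,\qquad f_0(X,Z)=Z^\top\alpha_0\,1_{X^\top d_0\le 0}+Z^\top\beta_0\,1_{X^\top d_0>0}. \tag{1}
$$
Here $X\in\mathbb R^p$, $Z\in\mathbb R^q$ and $\|d_0\|=1$. The two covariate vectors may overlap, either may contain an intercept, and $Z$ may be a dictionary of basis functions. The case $Z\equiv1$ is the stump model. Model (1) is used for subgroup identification [16, 21] and in econometrics [20, 25].

Mukherjee, Banerjee and Ritov [24] showed that in the stump model the Huber estimator of $d_0$ converges at rate $(p/n)\log(n/p)$, however heavy the tails of the errors. They noted that this estimator is NP-hard to compute, and asked whether a convex surrogate could at least be consistent. The same difficulty runs through the literature on (1). The available theory concerns the global minimizer of a discontinuous criterion [16], of a smoothed nonconvex one [25], or of a mixed integer program [20]. Exact fitting is known to take polynomial time only in fixed dimension [18]. We know of no earlier polynomial time estimator for (1) that is consistent under a general design in growing dimension.

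Section 2 shows that prediction in (1) is possible in polynomial time with no condition on the design beyond a bound on the scale of the two regression functions. There is no density, margin or eigenvalue assumption, and the jump may vanish or change sign. The predictor is not itself of the form (1), and we show that it cannot be unless NP = RP. We then treat models with more regimes.

Section 3 turns to the parameters. For the plane, the decisive quantity is the mass of the wedge between a candidate hyperplane and the true one. When this mass is bounded above and below by multiples of the angle, and the regressors are nondegenerate, convex programs attain the minimax rate. Under the lower bound alone, which is the assumption of [24], we show that the rate of the Huber estimator is out of computational reach, assuming a planted clique hypothesis. Section 4 concludes, and the proofs are in the appendices.

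Several ingredients come from earlier work. Multiplying the equations of the regimes to remove the unknown labels is due to Vidal et al. [26]. The resulting moment matrices have been corrected for noise in [14, 15], using a parametric or known noise law and identifiability conditions; see also [10]. Marx et al. [23] used the Christoffel function of a graph to approximate discontinuous functions. We also use the distribution-free learnability of halfspaces under random label flips [3, 11], which by itself handles prediction in the stump model. Our argument differs from the algebraic methods in that it does not try to recover the slopes, which is NP-hard for general designs. It finds a short list of possible values of $f_0$ at each point and then learns to choose among them.

Running times count arithmetic operations, comparisons and evaluations of elementary functions. The two hardness results concern ordinary randomized algorithms that read polynomially many digits of the data.

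## 2 Prediction under arbitrary designs

We observe i.i.d. copies of $(X,Z,Y)$. To cover several regimes at once, write $f_0=Z^\top\beta_J$, where $J=J(X,Z)\in\{1,\dots,K\}$. In model (1), $K=2$ and the slopes are $\alpha_0,\beta_0$.

**Assumption 2.1.** The error $\xi$ is symmetric and independent of $(X,Z)$, with $\mathbb P(|\xi|\le1)\ge3/4$. Every slope satisfies $\mathbb E(Z^\top\beta_j)^2\le1$.

Apart from symmetry and independence, this only says that an upper bound on the scale of the problem is known and is taken as the unit. We use the risk
$$
\mathcal R(g)=\mathbb E\min\{(g(X,Z)-f_0(X,Z))^2,\,1\}.
$$

### 2.1 Two regimes

**Theorem 2.1.** *There is an algorithm with the following property. Given $\epsilon,\delta\in(0,1/2)$ and observations from any model (1) satisfying Assumption 2.1, it returns a function $\hat f$ such that $\mathcal R(\hat f)\le\epsilon$ with probability at least $1-\delta$. Its sample size, its running time and the time needed to evaluate $\hat f$ are bounded by a fixed polynomial in $p$, $q$, $1/\epsilon$ and $\log(1/\delta)$.*

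**Proof idea:** Bounded trigonometric functions of $Y$ give nearly unbiased estimates of the powers of $f_0$. They involve the error law only through a few values of its characteristic function, which can be searched over. We can therefore estimate the moment matrix of the noiseless pair $(Z,f_0)$.

At a point $z$, list the values $y$ for which $(z,y)$ has moderate leverage with respect to this matrix. The list usually contains a value close to $f_0$, because the average leverage is at most the dimension. It contains nothing far from both regime values, because $(y-z^\top\alpha_0)(y-z^\top\beta_0)$ is a null direction of the matrix. When the list offers two different values, the larger is correct exactly when $z^\top(\beta_0-\alpha_0)\cdot x^\top d_0>0$. This is a halfspace in the products of the coordinates of $z$ and $x$, and $Y$ can be converted into a randomly flipped label for it.

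The next result explains why we leave the model class.

**Proposition 2.2.** *Unless NP = RP, no algorithm as in Theorem 2.1 always returns a function of the form (1), even when $\xi=0$.*

### 2.2 More than two regimes

Call the regimes *polyhedral* if there are unit vectors $d_{ij}=-d_{ji}$ such that, almost surely, $X^\top d_{Jj}\ge0$ for all $j\ne J$. When $X$ contains an intercept, this covers every partition into $K$ convex sets. Examples are multi-threshold change planes [21] and regression trees with oblique splits. Define
$$
\tau(\gamma)=\mathbb P\Big(\min_{j\ne J}X^\top d_{Jj}\le\gamma\|X\|\ \text{ or }\ \min_{i\ne j}|Z^\top(\beta_i-\beta_j)|\le\gamma\Big).
$$

**Theorem 2.3.** *Fix $K$ and let Assumption 2.1 hold.*

*(a) If $f_0=\max_jZ^\top\beta_j$, the conclusion of Theorem 2.1 holds.*

*(b) If the regimes are polyhedral, then for any given $\gamma\in(0,1)$ it holds with $\mathcal R(\hat f)\le C_K\tau(\gamma)+\epsilon$ and with an additional polynomial dependence on $1/\gamma$.*

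*The degrees of the polynomials depend only on $K$.*

If $\tau(\gamma)\le B\gamma^a$ for a fixed $a>0$, part (b) gives risk $\epsilon$ at a cost polynomial in $p,q,B$ and $1/\epsilon$. This restricts only finitely many linear forms of the covariates.

**Remark 2.4.** Part (a) covers sums of a fixed number $k$ of ReLUs with nonnegative weights, with $K=2^k$. Earlier polynomial time guarantees for such sums and for max-affine models assume a Gaussian design or a good initial value [9, 12, 17]. The distribution-free method of [13] tolerates adversarial labels, but is exponential in $1/\epsilon$.

**Remark 2.5.** Some restriction in Theorem 2.3 is to be expected. With three regimes and levels $0,0,1$, the model contains intersections of two halfspaces, for which no distribution-free polynomial time learner is known; see [1]. Max-affine functions with $K+1$ pieces contain $K$-term DNF formulas, which are hard to learn for any $K\to\infty$ under the assumption of [6].

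## 3 Estimation of the change plane in growing dimensions

We return to model (1). Write $\Delta=\beta_0-\alpha_0$, and define the wedge $\mathcal W(d)=\{X^\top d\cdot X^\top d_0<0\}$.

### 3.1 When the wedge condition is two-sided

**Assumption 3.1.** We have $X^\top d_0\ne0$ almost surely. For a known constant $L\ge1$ and some $B\ge p+q$:

1. $\|Z\|\le B$, and $\mathbb E[(Z^\top AZ)^21_E]\ge\|A\|_F^2/B$ for every symmetric matrix $A$, where $E$ is either regime.
2. $\mathbb P(\mathcal W(d),\ L^{-1}\le|Z^\top\Delta|\le L)\ge\|d-d_0\|/L$ for every unit vector $d$.
3. $\mathbb P(\mathcal W(d))\le L\|d-d_0\|$ for every unit vector $d$.

Condition 1 says that no quadratic form nearly vanishes on a regime, and it allows polynomially bad conditioning. In the stump model it asks only that each regime have mass at least $1/B$. Condition 2 is the lower wedge bound of [24], restricted to points where the jump is visible. No density or moment of $X$ is required. Since only the direction of $X$ matters, we rescale each observation so that $\|X\|=\sqrt p$.

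Let $\varphi(t)=\mathbb E\cos(t\xi)$. The estimator has three steps.

1. Apply Theorem 2.1 to a small part of the sample. Treat its predictions as nearly noiseless responses, and compute preliminary estimates $\tilde a,\tilde\Delta,\tilde\varphi,d^{(0)}$ of $\alpha_0+\beta_0,\Delta,\varphi(1/L),d_0$. Appendix A.5 gives the details.

2. Put $\tilde I=\{z:(2L)^{-1}\le|z^\top\tilde\Delta|\le2L\}$ and
$$
S=1_{Z\in\tilde I}\ \frac{\sin\big((Y-Z^\top\tilde a/2)/L\big)}{\tilde\varphi\,\sin\big(Z^\top\tilde\Delta/(2L)\big)} .
$$
Let $r_j=2^{-j}/10$, and let $j^*$ be the largest $j$ with $r_j\ge p/n$. For $j=0,\dots,j^*$, take $n_j=\lfloor(3/4)^{j^*-j}n/8\rfloor$ new observations and minimize the convex function
$$
\mathbb M_j(d)=\frac1{n_j}\sum_i\frac{1_{Z_i\in\tilde I}\,|X_i^\top d|-S_iX_i^\top d}{|X_i^\top d^{(j)}|+r_j} \tag{2}
$$
over $\{d:d^\top d^{(j)}=1,\ \|d-d^{(j)}\|\le2r_j\}$. Let $d^{(j+1)}$ be the normalized minimizer, and set $\hat d=d^{(j^*+1)}$.

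3. Using the whole sample, compute the Huber regression estimates $\hat\alpha,\hat\beta$ on the two sides of $\hat d$, with a fixed Huber constant $k\ge2$.

Let $\hat\alpha^{\rm or},\hat\beta^{\rm or}$ be the Huber estimates computed on the two sides of the true plane.

**Theorem 3.1.** *There is an absolute constant $c_0>0$ such that the following holds for every sequence of models satisfying Assumptions 2.1 and 3.1 with $B\le n^{c_0}$. The estimator can be computed in time polynomial in $n$. Up to the relabelling $(\alpha_0,\beta_0,d_0)\mapsto(\beta_0,\alpha_0,-d_0)$, which does not change the model,*
$$
\frac np\,\|\hat d-d_0\|=O_p(1),\qquad \sqrt n\,\big(\|\hat\alpha-\hat\alpha^{\rm or}\|+\|\hat\beta-\hat\beta^{\rm or}\|\big)=o_p(1).
$$

No estimator improves on the rate $p/n$, even in the stump model with Gaussian design and errors. This follows from the sparse lower bound of [24], with sparsity proportional to $p$. The second conclusion means that inference on the slopes may proceed as if the plane were known.

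**Proof idea:** On $\tilde I$, the conditional mean of $S$ is almost exactly the sign of $X^\top d_0$. So the population version of (2) essentially charges only for points in the wedge. At distance $r$ from $d_0$ this charge is of order $r$, whereas the sampling fluctuation is of order $\sqrt{pr/n}$. The radius can therefore be halved until it reaches $p/n$.

The numerator in (2) is the surrogate introduced by Bylander [5] for randomly flipped labels, and localization around a pilot goes back to [2]. For classification, Zhang and Li [27] obtain $p/n$ up to logarithms under density and tail conditions on the two-dimensional marginals.

### 3.2 When the wedge condition is one-sided

The upper bound in condition 3 plays no part in the analysis of the Huber estimator in [24]. We now show that it matters for computation. We use the following form of a conjecture of Brennan and Bresler [4].

**Assumption 3.2** ($k$-partite bipartite planted clique). Let $m$ and $N$ be polynomially related, with $\ell=o(\sqrt m)$ and $k=o(\sqrt N)$. Split the columns of an $m\times N$ matrix into $k$ given blocks of equal size. No polynomial time test distinguishes the following two laws with error probabilities tending to zero. Under the first, the entries are independent uniform signs. Under the second, we also choose $\ell$ rows, and one column from each block, uniformly at random, and set the entries in their intersection to $1$.

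**Theorem 3.2.** *Fix $a\in(0,1/4)$. For each $n$ there is a family of stump models, with $p\asymp n^a$, levels $0$ and $1$, and error density $e^{-2|x|}$, such that:*

*(a) the models satisfy Assumption 2.1, conditions 1 and 2 of Assumption 3.1, and the wedge assumption of [24], with absolute constants;*

*(b) under Assumption 3.2, no polynomial time estimator satisfies $\|\hat d-d_0\|\le n^{-1/2-a}$ with probability tending to one uniformly over the family.*

On these models the Huber estimator has error $O_p(n^{a-1}\log n)$. For small $a$, the gap between computable and optimal estimators is therefore nearly quadratic, and condition 3 cannot be dropped from Theorem 3.1. A related gap for halfspaces that cut off little mass was proved in [8] for statistical query algorithms. Theorem 3.2 applies to all polynomial time estimators, and both regimes have mass bounded away from zero.

## 4 Conclusion

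The hardness of minimizing a change plane criterion has different consequences for different goals.

1. Prediction is possible in polynomial time under every design and every symmetric error law.
2. For nondegenerate regressors, the minimax rate for the plane is attainable in polynomial time under a two-sided wedge condition. Under Assumption 3.2, the one-sided condition does not suffice.

### 4.1 Sample size

The polynomials in Section 2 have large degrees, which we have not optimized, so $c_0$ is small. We do not know the best polynomial time rate under arbitrary designs. Our results also do not cover the sparse regime $p\gg n$.

### 4.2 Discrete regressors and dependent errors

Condition 1 of Assumption 3.1 fails when $Z$ contains both an intercept and a binary variable. Theorem 2.1 still applies in that case, but Theorem 3.1 does not. Both theorems use the independence of the errors from the covariates, and heteroscedastic errors remain open.

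## Appendix A. Proofs of the theorems

### A.1 Supplementary lemmas

In A.1–A.3, constants depend only on $K$, and it suffices to bound the risk with $C\epsilon$ in place of $\epsilon$. Assumption 2.1 gives
$$
\varphi(t)\ge\tfrac34\cos1-\tfrac14\ge\tfrac17\qquad(|t|\le1). \tag{3}
$$
The following four lemmas are proved in Appendix B.

**Lemma A.1.** *Given functions $g_1,\dots,g_N$ and $C\epsilon^{-2}\log(2N/\delta)$ new observations, one can select $\hat g$ among them such that $\mathcal R(\hat g)\le98\min_i\mathcal R(g_i)+\epsilon$ with probability at least $1-\delta$.*

It is therefore enough to give a procedure that succeeds with probability $1/3$ when supplied with *hints*. By hints we mean a bounded number of values in $[0,1]$ that depend on the error law and are needed to inverse polynomial accuracy. We run the procedure $O(\log(1/\delta))$ times at every point of a grid of hints, with a fixed time limit, and apply Lemma A.1 to the outputs.

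**Lemma A.2.** *From $O(q/\epsilon)$ observations one can compute a set $G$ and new linear coordinates for $Z$ on $G$ such that, with probability at least $9/10$,*
$$
\mathbb P(Z\notin G)\le\epsilon,\qquad \sup_{z\in G}\|z\|\le1,\qquad \max_j\|\beta_j\|\le M .
$$
*Here $M$ is a known number with $1\le M\le C\sqrt{q/\epsilon}$.*

We predict $0$ off $G$ and discard the observations outside $G$. Drawing 40 times as many observations as are needed leaves enough with probability at least $19/20$, by Markov's inequality. Conditioning on $G$ preserves the error law and at most doubles $\tau(\gamma)$. From now on we assume that $\|Z\|\le1$ and $\|\beta_j\|\le M$.

**Lemma A.3.** *Let $\eta\in(0,1)$. Using $2K$ hints, one can construct functions $T_0,\dots,T_{2K}$, bounded by $(2M/\eta)^C$, such that $|\mathbb ET_j(y+\xi)-y^j|\le\eta$ whenever $|y|\le M$.*

**Lemma A.4.** *Let $\eta\in(0,1)$. Using $2K$ hints, and at a cost polynomial in $q$, $M$ and $1/\eta$, one can construct a rule that computes a finite list $\mathcal L(z)\subset[-M,M]$ for each $\|z\|\le1$. With probability at least $19/20$:*

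*(i) for every such $z$, each element of $\mathcal L(z)$ is within $\eta$ of some $z^\top\beta_j$;*

*(ii) $\mathbb P(\text{no element of }\mathcal L(Z)\text{ is within }\eta\text{ of }f_0)\le\eta$.*

### A.2 Proof of Theorem 2.1

We use the following result [11, Theorem 1.8]. Suppose that features in $\mathbb R^D$ have an arbitrary law, and that their labels are given by a halfspace and flipped with probability at most a given $\nu'<1/2$. For any $\zeta>0$, an algorithm with sample size and running time polynomial in $D/\zeta$ returns, with probability at least $2/3$, a polynomial time classifier whose error on the noisy labels is at most $\nu'+\zeta$.

Put $\kappa=\epsilon/(4M)$ and $\zeta=\kappa\epsilon/28$. Let $N$ be the sample size of this algorithm for $D=q(p+1)$. Apply Lemma A.4 with $\eta=\min\{\epsilon/5,\,1/(40N)\}$. This choice is not circular, because $N$ does not depend on $\eta$.

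Let $a(z)$ and $b(z)$ be the smallest and largest elements of $\mathcal L(z)$, both taken to be $0$ if the list is empty. Let $\mathcal A=\{z:b(z)-a(z)>\epsilon\}$. Off $\mathcal A$ we predict $a(z)$. By Lemma A.4(ii), this contributes at most $\eta+(\epsilon+\eta)^2$ to the risk.

If $\mathbb P(Z\in\mathcal A)\le\epsilon$, any prediction on $\mathcal A$ will do. Otherwise, $20N/\epsilon$ observations include $N$ in $\mathcal A$ with probability at least $19/20$. The rest of the proof is conditional on $Z\in\mathcal A$.

**Constructing labels.** Since $b-a>2\eta$, Lemma A.4(i) shows that $a$ is within $\eta$ of the smaller regime value and $b$ is within $\eta$ of the larger. Let $s=1$ if $f_0$ is the larger value, and $s=-1$ otherwise. With $c=(a+b)/2$ and $g=(b-a)/2$, we have $|f_0-c-sg|\le\eta$.

Take $t=1/M$. Then $\epsilon/(2M)<tg\le1$, so $\sin(tg)\ge\kappa$. We may thus draw a label $S\in\{\pm1\}$ whose mean, given the observation, is $\kappa\sin(t(Y-c))/\sin(tg)$. By the symmetry and independence of $\xi$,
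$$
\mathbb E[S\mid X,Z]=\kappa\varphi(t)\,\frac{\sin(t(f_0-c))}{\sin(tg)},\qquad\text{so}\qquad \big|\mathbb E[S\mid X,Z]-\kappa\varphi(t)s\big|\le\eta. \tag{4}
$$

**Reduction to a halfspace.** Choose $u>0$ such that $\mathbb P(0<X^\top d_0\le u)\le\eta$. This number is used only in the analysis. Define
$$
s'=\operatorname{sign}\big(Z^\top(\beta_0-\alpha_0)\,(X^\top d_0-u)\big).
$$
Then $s'$ is a halfspace in the features $Z\otimes(X,1)$, and $\mathbb P(s\ne s')\le\eta$.

Let $\nu=(1-\kappa\varphi(t))/2$. By (4), the law of $(X,Z,S)$ is within total variation distance $2\eta$ of the law in which $S$ is $s'$, flipped independently with probability $\nu$. Samples of size $N$ from the two laws can therefore be coupled to agree with probability at least $19/20$.

Run the halfspace learner with a hint $\nu'\in[\nu,\nu+\zeta]$. Under the second law a classifier $h$ has error $\nu+(1-2\nu)\mathbb P(h\ne s')$, and $1-2\nu\ge\kappa/7$ by (3). Hence the output satisfies
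$$
\mathbb P(h\ne s')\le14\zeta/\kappa=\epsilon/2 .
$$
On $\mathcal A$, predict $b$ when $h=1$ and $a$ otherwise. This contributes at most $\eta^2+\eta+\epsilon/2$ to the risk. The failure probabilities, including those in A.1, add up to at most $6/20+1/3<2/3$. ∎

### A.3 Proof of Theorem 2.3

For part (a), apply Lemma A.4 with $\eta=\epsilon$ and predict the largest element of the list, or $0$ if it is empty. By (i) the largest element is at most $f_0+\eta$. By (ii) it is at least $f_0-\eta$ with probability at least $1-\eta$. This proves (a).

For part (b), rescale each nonzero $X$ to unit length. Put $\Lambda=(2M/\gamma)^{C_1}$, where $C_1$ is a large constant, and apply Lemmas A.3 and A.4 with $\eta=\epsilon/\Lambda^3\le\gamma/10$.

**Clustering the list.** Call $z$ *clean* if $\mathcal L(z)$ is nonempty and any two of its elements are at distance at most $2\eta$ or at least $\gamma/2$. The list of a clean point splits into at most $K$ clusters. Let $v_1,v_2,\dots$ be the smallest elements of these clusters.

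Let $\mathcal G$ be the event that $Z$ is clean and some element of its list is within $\eta$ of $f_0$. On $\mathcal G$, exactly one representative $v_{r_*}$ is within $3\eta$ of $f_0$. Every other representative is within $\eta$ of $Z^\top\beta_j$ for some $j\ne J$. If the regime values are $\gamma$-separated, a nonempty list is clean. Hence $\mathbb P(\mathcal G^c)\le\tau(\gamma)+\eta$.

**A linear comparison rule.** Define
$$
P_i(y)=\prod_{l\ne i}(y-z^\top\beta_l)^2,\qquad Q(y,y')=\gamma^{-(4K-3)}\sum_{i\ne j}P_i(y)P_j(y')\,x^\top d_{ij}.
$$
The function $Q$ is antisymmetric in $(y,y')$. We can therefore write $Q=\langle\omega_0,\Phi(y,y')\rangle$, where $\omega_0$ does not depend on $(x,z,y,y')$ and $\Phi$ is the antisymmetrization in $(y,y')$ of
$$
x\otimes(y,z)^{\otimes(2K-2)}\otimes(y',z)^{\otimes(2K-2)}.
$$
Let $\Pi_r(y)=\prod_{l\ne r}(y-v_l)/(v_r-v_l)$ be the Lagrange polynomials of the representatives. We choose $C_1$ so that, for arguments in $[-M,M]$, the number $\Lambda$ bounds $\|\omega_0\|$, $\|\Phi\|$ and $|\Pi_r|$. We also require it to bound the Lipschitz constants of $Q$ and $\Pi_r$, and the sum of the absolute coefficients of $\Pi_r$.

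At $y=z^\top\beta_J$ and $y'=z^\top\beta_j$ with $j\ne J$, only the term $(J,j)$ of $Q$ survives. So $Q\ge0$ there, and $Q\ge1$ outside the event defining $\tau(\gamma)$. Define
$$
H_r(\omega)=\sum_{l\ne r}\big(1-\langle\omega,\Phi(v_r,v_l)\rangle\big)_+,\qquad F(\omega)=\mathbb E[H_{r_*}(\omega)1_{\mathcal G}].
$$
Then $F$ is convex, and $F(\omega_0)\le K(\tau(\gamma)+4\Lambda\eta)$.

**Minimizing $F$.** Let $\hat\Pi_r$ be obtained from $\Pi_r$ by replacing each power $y^j$ with $T_j(Y)$. For a new observation, put
$$
g=1_{Z\text{ clean}}\sum_r\hat\Pi_r\,\partial H_r(\omega),
$$
where $\partial H_r$ is a subgradient, of norm at most $K\Lambda$. We have three bounds:

- $|\mathbb E[\hat\Pi_r\mid X,Z]-\Pi_r(f_0)|\le\Lambda\eta$, by Lemma A.3.
- On $\mathcal G$, $|\Pi_r(f_0)-1_{r=r_*}|\le3\Lambda\eta$.
- The event that $Z$ is clean but $\mathcal G$ fails has probability at most $\eta$, and on it $|\Pi_r(f_0)|\le\Lambda$.

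Thus $\mathbb Eg$ is within $5K^2\Lambda^2\eta$ of a subgradient of $F$. Also $\|g\|\le\bar g:=(\Lambda/\eta)^C$.

Run $N$ steps of projected gradient descent on the ball of radius $\Lambda$, with a new observation at each step. With step size $\Lambda/(\bar g\sqrt N)$ and starting point $0$, the standard regret bound [28] gives $\sum_i\langle g_i,\omega_i-\omega_0\rangle\le2\Lambda\bar g\sqrt N$. The average iterate $\bar\omega$ therefore satisfies
$$
\mathbb EF(\bar\omega)\le F(\omega_0)+\frac{2\Lambda\bar g}{\sqrt N}+10K^2\Lambda^3\eta .
$$
For polynomial $N$, Markov's inequality gives $F(\bar\omega)\le C(\tau(\gamma)+\epsilon)$ with probability at least $9/10$.

At a clean point, predict the $v_r$ for which $\langle\bar\omega,\Phi(v_r,v_l)\rangle>0$ for all $l\ne r$. By antisymmetry there is at most one such $r$. In all other cases predict $0$. On $\mathcal G$, the prediction is $v_{r_*}$ whenever $H_{r_*}(\bar\omega)<1$. The risk is thus at most $9\eta^2+F(\bar\omega)+\mathbb P(\mathcal G^c)\le C(\tau(\gamma)+\epsilon)$. ∎

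### A.4 Proof of Proposition 2.2

It is NP-complete to decide whether $q$ points can be two-coloured so that none of $r$ given triples is monochromatic [22]. Let $X=Z$ be uniform on the vectors $\pm e_j$ and, for each triple $\{i,j,l\}$, the vectors $\pm(e_i+e_j+e_l)$. Let $Y\equiv1$.

If $w\in\{\pm1\}^q$ is a valid colouring, then $Y=|Z^\top w|$. This is model (1) with $\beta_0=-\alpha_0=w$ and $d_0=w/\sqrt q$, and Assumption 2.1 holds.

A function of the form (1), with parameters $(\alpha,\beta,d)$ and risk below $1/(200(q+r))$, is within $0.1$ of $1$ at every support point. The numbers $z^\top\alpha$ and $-z^\top\alpha$ cannot both be near $1$, so one of the points $\pm z$ lies in the $\beta$ regime. Hence $|z^\top\beta|\in[0.9,1.1]$ at every support point $z$. It follows that the signs of $\beta$ form a valid colouring. Since a colouring can be verified, the problem would be in RP. ∎

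### A.5 Proof of Theorem 3.1

Constants now depend only on $L$ and the Huber constant, and all exponents of $B$ are absolute. Increasing $B$ weakens Assumption 3.1, so we take $B=n^{c_0}$. Write $U=X^\top d_0$ and $s=\operatorname{sign}U$.

**Consequences of the assumptions.** Condition 1 with $A=vv^\top$ gives
$$
\mathbb E[(Z^\top v)^21_E]\ge\|v\|^2/B^3. \tag{5}
$$
With Assumption 2.1, this yields $\|\alpha_0\|,\|\beta_0\|\le B^2$. Condition 2 gives $\|\Delta\|\ge1/(LB)$. Next, for all $v\in\mathbb R^p$ and $u>0$,
$$
\mathbb P(|U|<|X^\top v|)\le4L\|v\|,\qquad \mathbb P(|U|\le u)\le13Lu. \tag{6}
$$
The first bound is trivial if $\|v\|\ge1$. Otherwise the event is contained in $\mathcal W(d_0+v)\cup\mathcal W(d_0-v)$, and the normalizations of $d_0\pm v$ are within $2\|v\|$ of $d_0$. For the second bound, average the first over $v\sim N(0,u^2I/p)$. Given $X$, the variable $X^\top v$ is $N(0,u^2)$, so its absolute value exceeds $u$ with probability greater than $4/13$.

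**Preliminary slopes.** Let $m=\lceil B^{12}\rceil$ and $\eta=B^{-c_1}$, where $c_1$ is a large absolute constant. Apply Theorem 2.1 with $\epsilon=\eta^3$ and $\delta=1/B$. Draw two new batches of size $m$, and put $y_i=\hat f(X_i,Z_i)$. With probability tending to one, every $y_i$ is within $\eta$ of $f_0(X_i,Z_i)$.

On the first batch, minimize the convex quadratic
$$
\frac1m\sum_i\big(y_i^2-y_iZ_i^\top a+Z_i^\top AZ_i\big)^2
$$
over vectors $a$ and symmetric matrices $A$ of norm at most $2B^4$, to accuracy $\eta^2$. Call the result $(\tilde a,\tilde A)$.

Write $u\circ v=(uv^\top+vu^\top)/2$. If each $y_i$ is replaced by its noiseless value, every residual changes by $O(B^5\eta)$, and the residuals vanish at $(\alpha_0+\beta_0,\ \alpha_0\circ\beta_0)$. So the noiseless residuals at $(\tilde a,\tilde A)$ have root mean square $O(B^5\eta)$.

The empirical second moment matrix of $(Z\otimes Z)1_E$ has mean squared Frobenius error at most $B^8/m$. With probability tending to one, condition 1 therefore holds for the first batch with $2B$ in place of $B$. Applying it in each regime gives
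$$
\|\alpha_0\alpha_0^\top-\alpha_0\circ\tilde a+\tilde A\|_F+\|\beta_0\beta_0^\top-\beta_0\circ\tilde a+\tilde A\|_F=O(B^6\eta).
$$
The difference of these two matrices is $\Delta\circ(\tilde a-\alpha_0-\beta_0)$, and $\|u\circ v\|_F\ge\|u\|\|v\|/\sqrt2$. Hence $\|\tilde a-\alpha_0-\beta_0\|=O(B^7\eta)$. It follows that $\tilde a\tilde a^\top-4\tilde A=\Delta\Delta^\top+O(B^9\eta)$.

Take the column of this matrix with the largest diagonal entry, and divide it by the square root of that entry to obtain $\tilde\Delta$. That entry is at least $cB^{-3}$, so $\tilde\Delta=\pm\Delta+O(B^C\eta)$. After relabelling, the sign is positive. We choose $c_1$ so large that
$$
\|\tilde a-\alpha_0-\beta_0\|+\|\tilde\Delta-\Delta\|\le B^{-7}.
$$
In particular, $\tilde I$ contains every support point with $L^{-1}\le|z^\top\Delta|\le L$.

**Preliminary plane.** For the points of the second batch with $Z_i\in\tilde I$, the sign of $(y_i-Z_i^\top\tilde a/2)Z_i^\top\tilde\Delta$ equals $s_i$. By (6), all $|U_i|\ge1/(mB)$ with probability tending to one. The perceptron algorithm then finds, in polynomial time, a unit vector $d^{(0)}$ that classifies these points correctly.

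The Vapnik–Chervonenkis inequality gives $\mathbb P(\mathcal W(d^{(0)}),Z\in\tilde I)=O_p(\sqrt{p/m})$. By condition 2, $\|d^{(0)}-d_0\|\le1/10$ with probability tending to one.

Let $\tilde\varphi$ be the average of $\cos((Y_i-y_i)/L)$ over the second batch. Its error is at most $B^{-5}$ with probability tending to one. Using (3) and computing as in (4), we obtain
$$
|S|\le C,\qquad \mathbb E[S\mid X,Z]=1_{Z\in\tilde I}\,(s+e),\qquad |e|\le CB^{-5}. \tag{7}
$$
So far we have used $B^{O(1)}$ observations. We choose $c_0$ so small that this is at most $n/2$. We condition on these observations and on the events above.

**One refinement step.** Suppose that $\|d^{(j)}-d_0\|\le r:=r_j$, and put $w=(|X^\top d^{(j)}|+r)^{-1}$. If $|X^\top d^{(j)}|\le u$, then $|U|\le2u$ or $|U|<2|X^\top(d^{(j)}-d_0)|$. By (6), $\mathbb P(|X^\top d^{(j)}|\le u)\le26Lu+8Lr$. Integrating this bound gives
$$
\mathbb Ew^2\le C/r,\qquad \mathbb Ew\le C\log n. \tag{8}
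$$
The point $d^*=d_0/(d_0^\top d^{(j)})$ is feasible. Let $M_j=\mathbb E\mathbb M_j$. By (7) and (8), every feasible $d$ satisfies
$$
M_j(d)-M_j(d^*)\ge\mathbb E\big[w1_{Z\in\tilde I}(|X^\top d|-sX^\top d)\big]-CB^{-5}\sqrt p\,r\log n. \tag{9}
$$
The last term is $o(r)$, and the integrand in the first term is nonnegative.

Suppose that $\bar d=d/\|d\|$ satisfies $\|\bar d-d_0\|>r/2$. Let $d'$ be the normalized midpoint of $\bar d$ and $d_0$. By condition 2, the event $\mathcal W(d')\cap\{Z\in\tilde I\}$ has probability at least $r/(4L)$. On this event $-sX^\top\bar d\ge|U|$. Since $\|d\|\ge1$, we get $|X^\top d|-sX^\top d\ge2|U|$.

Put $\kappa=1/(136L^2)$, and remove from this event the points where
$$
|U|<\kappa r\qquad\text{or}\qquad |U|<\kappa|X^\top(d^{(j)}-d_0)| .
$$
By (6), we remove probability at most $17L\kappa r=r/(8L)$. On what remains, $w|U|\ge\kappa/3$. So (9) gives $M_j(d)-M_j(d^*)\ge cr$ for large $n$.

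Each summand of $\mathbb M_j(d)-\mathbb M_j(d^*)$ is a $C$-Lipschitz function of $w_iX_i^\top(d-d^*)$ that vanishes at zero. Also $\|d-d^*\|\le4r$. Symmetrization, the contraction inequality [19, Theorem 4.12] and (8) give
$$
\mathbb E\sup_d\big|(\mathbb M_j-M_j)(d)-(\mathbb M_j-M_j)(d^*)\big|\le Cr\sqrt{p\,\mathbb Ew^2/n_j}\le C\sqrt{pr/n_j}.
$$
We minimize (2) to accuracy $n^{-2}$, which the subgradient method does in polynomial time. Markov's inequality then yields
$$
\mathbb P\big(\|d^{(j+1)}-d_0\|>r_{j+1}\big)\le C\sqrt{p/(n_jr_j)}\le C(2/3)^{(j^*-j)/2}. \tag{10}
$$

**Iterating.** The batches contain at most $n/2$ observations in total. Fix an integer $h\ge1$. By (10), with probability at least $1-C(2/3)^{h/2}$, all steps $j\le j^*-h$ succeed. Each later step moves the estimate by at most $2r_j$, whether or not it succeeds. On this event,
$$
\|\hat d-d_0\|\le5r_{j^*-h+1}\le5\cdot2^h\,p/n .
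$$
This proves the first claim.

**Final slopes.** An observation assigned to the wrong regime has $|U_i|\le\sqrt p\,\|\hat d-d_0\|$. By (6) and the first claim, there are $O_p(p^{3/2})$ such observations.

Let $Q$ and $\hat Q$ be the Huber criteria for $\alpha$ based on $d_0$ and on $\hat d$, each divided by $n$. The Huber score is bounded, so
$$
\sup_\alpha\|\nabla\hat Q(\alpha)-\nabla Q(\alpha)\|=O_p(B^{5/2}/n).
$$
By the symmetry of $\xi$, we also have $\|\nabla Q(\alpha_0)\|=O_p(B/\sqrt n)$.

On the ball $\|\alpha-\alpha_0\|\le1/B$, every correctly assigned term with $|\xi_i|\le1$ is quadratic. By (5), the population Hessian of such terms is at least $\frac34B^{-3}I$. Sampling error and wrongly assigned points change it by $O_p(B^4/\sqrt n)$. For small $c_0$, both criteria are therefore $B^{-3}/2$-strongly convex on the ball with probability tending to one.

Their gradients at $\alpha_0$ are $o_p(B^{-4})$, so convexity places both minimizers inside the ball. Strong convexity then gives $\|\hat\alpha-\hat\alpha^{\rm or}\|=O_p(B^6/n)=o_p(n^{-1/2})$. It also shows that minimizing over $\|\alpha\|\le2B^2$ to accuracy $n^{-4}$, which takes polynomial time, is sufficient. The argument for $\hat\beta$ is the same. ∎

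### A.6 Proof of Theorem 3.2

Put
$$
k=\lceil n^{a/3}\rceil,\quad N=k^3,\quad m=n\lceil\log n\rceil,\quad \ell=\lceil\sqrt n\rceil,\quad \pi=\ell/m,\quad \epsilon=\pi/8,\quad \sigma=\epsilon/k.
$$
The values $m,N,\ell,k$ are allowed in Assumption 3.2.

**The models.** The family is indexed by the sets $\mathcal K$ containing one column from each block. Let $X=(X_0,W)\in\mathbb R\times\{\pm1\}^N$, let $\theta=(1,\sigma1_{\mathcal K})$, and let $d_0=\theta/\|\theta\|$. The design is an equal mixture of two components.

- In the first, $W$ is uniform, and $X_0$ is independent and uniform on $\{\epsilon<|x|\le1\}$. Here $X^\top\theta$ has the sign of $X_0$.
- In the second, draw a uniform sign vector $R$. With probability $\epsilon$, set its coordinates in $\mathcal K$ to $1$ and call it *planted*. Independently draw signs $\omega_1,\dots,\omega_k$ with $\mathbb P(\omega_b=1)=3/4$, and a variable $V$ uniform on $[-\epsilon/8,\epsilon/8]$. Put $W_j=\omega_bR_j$ for $j$ in block $b$, and $X_0=V-\sigma\sum_b\omega_b$.

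For a planted point, $X^\top\theta=V$. For a point of the second component that is not planted, $X^\top\theta-V$ is $\sigma$ times a sum of $k$ independent variables in $[-2,2]$, each with mean $-1/2$. By Hoeffding's inequality, $X^\top\theta<0$ for such a point except with probability $e^{-k/128}$.

**Proof of (a).** Every unit vector $d$ within a small constant distance of $d_0$ is a positive multiple of $\theta+(0,u)$, where $\|u\|\le1/8$ and $\|d-d_0\|\le2\|u\|$.

Both in the first component and at planted points, $W$ has independent coordinates with variances at least $3/4$. Applying the Paley–Zygmund inequality to $u^\top(W-W')$, where $W'$ is an independent copy, gives $\mathbb P(|u^\top W|\ge\|u\|/4)\ge c$ in both cases. The planted points therefore contribute at least
$$
\frac\epsilon2\,\mathbb E\,\frac{\min(|u^\top W|,\epsilon/8)}{\epsilon/4}\ge c\min(\|u\|,\epsilon)
$$
to $\mathbb P(\mathcal W(d))$. The first component contributes at least $\frac14\mathbb E(\min(|u^\top W|,1)-2\epsilon)_+$. This is at least $c\|u\|$ when $\|u\|\ge16\epsilon$.

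Hence $\mathbb P(\mathcal W(d))\ge c\|d-d_0\|$ near $d_0$. The bound extends to all $d$, with a smaller constant, because $\mathcal W(d)$ grows as $d$ moves away from $d_0$ along a great circle.

The points of the first component with $|X_0|\ge1/2$ and $|u^\top W|\le1/4$ show that a constant mass lies on the positive side of both planes, and likewise on the negative side. This gives the remaining inequalities in the wedge assumption of [24], as well as condition 1. Assumption 2.1 is immediate.

**Proof of (b).** Suppose we are given a matrix from the second law in Assumption 3.2, with column set $\mathcal K$. Up to total variation distance $O(n/m)$, its first $n$ rows are independent, and each is planted with probability $\pi$ [7]. We generate $n$ observations from the model without knowing $\mathcal K$.

The first component and its responses can be generated directly. In the second component, let $I$ indicate that the point is planted. Up to total variation distance $ne^{-k/128}$ for the whole sample, we may take $Y=I\,1_{V>0}+\xi$.

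Let $g_0$ and $g_1$ be the densities of $\xi$ and $1+\xi$, so that $g_1\le8g_0$. The law of $(V,Y)$ does not depend on $\mathcal K$. The conditional probability $\rho=\mathbb P(I=1\mid V,Y)$ equals $\epsilon$ when $V\le0$. When $V>0$,
$$
\rho=\frac{\epsilon g_1(Y)}{(1-\epsilon)g_0(Y)+\epsilon g_1(Y)}\le\pi .
$$
For the $i$-th observation, first draw $(V,Y)$. Then let $R$ be the $i$-th row of the matrix with probability $\rho/\pi$, and a new uniform sign vector otherwise. Finally draw the $\omega_b$ and form $X$. The resulting sample is within total variation distance $o(1)$ of a sample from the model.

Apply an estimator with the accuracy stated in (b). The coordinates of $d_0$ corresponding to $W$ are at least $\sigma/2$ on $\mathcal K$ and zero elsewhere. Moreover, $n^{-1/2-a}<\sigma/4$ for large $n$. So the set $\hat{\mathcal K}$, formed by taking the largest coordinate of $\hat d$ in each block, equals $\mathcal K$ with probability tending to one.

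Declare the matrix planted if one of its last $m-n$ rows equals $1$ throughout $\hat{\mathcal K}$. Under the second law this happens with probability tending to one. Under the first law these rows are independent of $\hat{\mathcal K}$, so it happens with probability at most $m2^{-k}\to0$. This contradicts Assumption 3.2. ∎

## Appendix B. Proofs of the supplementary lemmas

### B.1 Proof of Lemma A.1

Let $\psi(u)=\int_0^1(1-\cos tu)\,dt=1-(\sin u)/u$. Then $\frac17\min(u^2,1)\le\psi(u)\le2\min(u^2,1)$. By symmetry and independence,
$$
\mathbb E\psi(Y-g)-\mathbb E\psi(\xi)=\mathbb E\int_0^1\varphi(t)\{1-\cos t(g-f_0)\}\,dt .
$$
By (3), this lies between $\mathcal R(g)/49$ and $2\mathcal R(g)$. Select the $g_i$ with the smallest empirical mean of $\psi(Y-g_i)$. Since $\psi$ is bounded, Hoeffding's inequality and a union bound complete the proof. ∎

### B.2 Proof of Lemma A.2

Let $m=\lceil40q/\epsilon\rceil$ and $\Sigma=\sum_{i\le m}Z_iZ_i^\top$. Define
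$$
G=\{z\in\operatorname{range}(\Sigma):z^\top\Sigma^+z\le1\}.
$$
A new point lies outside $G$ exactly when its leverage among the $m+1$ points exceeds $1/2$. The leverages sum to at most $q$, so exchangeability gives $\mathbb E\,\mathbb P(Z\notin G)\le2q/(m+1)$. Also $\mathbb E\sum_j\beta_j^\top\Sigma\beta_j\le Km$.

By Markov's inequality, with probability at least $9/10$ we have both $\mathbb P(Z\notin G)\le\epsilon$ and $\max_j\beta_j^\top\Sigma\beta_j\le M^2:=20Km$. Write $\Sigma=AA^\top$ with $A$ of full column rank. The new coordinates are $A^+z$, and the new slopes are $A^\top\beta_j$. ∎

### B.3 Proof of Lemma A.3

Put $h=\eta/(2KM^{2K+1})$ and $w(y)=(e^{ihy}-1)/(ih)$. Then $|w(y)|\le|y|$ and $|w(y)-y|\le hy^2/2$. So $|w(y)^j-y^j|\le\eta/2$ for $|y|\le M$ and $j\le2K$.

Let $a_0=1$. For $1\le r\le2K$, let $a_r\in[1/7,1]$ be a hint within $\eta(h/2)^{2K}/14$ of $\varphi(rh)$. Such hints exist by (3). Define
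$$
T_j(Y)=\operatorname{Re}\Big[(ih)^{-j}\sum_{r=0}^j\binom jr(-1)^{j-r}\frac{e^{irhY}}{a_r}\Big].
$$
Then $|T_j|\le7(2/h)^{2K}$. With exact hints, $\mathbb ET_j(y+\xi)=\operatorname{Re}w(y)^j$. The error in the hints changes this by at most $\eta/2$. ∎

### B.4 Proof of Lemma A.4

Let $\Psi(z,y)=(y,z)^{\otimes K}\in\mathbb R^D$, where $D\le(q+1)^K$, and let $\theta=\bigotimes_j(1,-\beta_j)$. Then $\|\theta\|\le(2M)^K$ and
$$
\theta^\top\Psi(z,y)=\prod_j(y-z^\top\beta_j).
$$
Hence the matrix $\Gamma=\mathbb E\,\Psi(Z,f_0)\Psi(Z,f_0)^\top$ satisfies $\theta^\top\Gamma\theta=0$.

Put $\lambda=\eta^{2K+1}/(12D(2M)^{2K})$. Each entry of $\Gamma$ is the mean of $f_0^j$, for some $j\le2K$, times a monomial in $Z$ bounded by $1$. Replace $f_0^j$ by $T_j(Y)$, using Lemma A.3 with accuracy $\lambda/(2D)$, and average over polynomially many observations. By Hoeffding's inequality, the resulting symmetric matrix $\hat\Gamma$ is within $\lambda$ of $\Gamma$ in operator norm, with probability at least $19/20$. Then $A=\hat\Gamma+2\lambda I$ satisfies
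$$
\Gamma+\lambda I\preceq A\preceq\Gamma+3\lambda I .
$$
Define $\chi(z,y)=\Psi(z,y)^\top A^{-1}\Psi(z,y)$. Take a grid in $[-M,M]$ of mesh at most $\sqrt\lambda/(K(2M)^{K-1})$. Let $\mathcal L(z)$ consist of the grid points $y$ with $\chi(z,y)\le4D/\eta$.

If $y\in\mathcal L(z)$, the Cauchy–Schwarz inequality gives
$$
\prod_j(y-z^\top\beta_j)^2\le(\theta^\top A\theta)\,\chi(z,y)\le3\lambda(2M)^{2K}\cdot\frac{4D}\eta=\eta^{2K}.
$$
So some factor $|y-z^\top\beta_j|$ is at most $\eta$. This proves (i).

For (ii), note that $\mathbb E\chi(Z,f_0)=\operatorname{tr}(A^{-1}\Gamma)\le D$. Hence $\chi(Z,f_0)\le D/\eta$ with probability at least $1-\eta$. The map $y\mapsto\sqrt{\chi(z,y)}$ is Lipschitz on $[-M,M]$ with constant $K(2M)^{K-1}/\sqrt\lambda$. The grid point $y$ nearest to $f_0$ therefore satisfies
$$
\sqrt{\chi(Z,y)}\le\sqrt{D/\eta}+1\le2\sqrt{D/\eta}.
$$
This point belongs to $\mathcal L(Z)$ and is within $\eta$ of $f_0$. ∎

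## References

[1] J. Alman, S. Patel and R. A. Servedio. Learning functions of halfspaces. arXiv:2603.08700, 2026.

[2] P. Awasthi, M.-F. Balcan and P. M. Long. The power of localization for efficiently learning linear separators with noise. *J. ACM*, 2017.

[3] A. Blum, A. Frieze, R. Kannan and S. Vempala. A polynomial-time algorithm for learning noisy linear threshold functions. *Algorithmica*, 1998.

[4] M. Brennan and G. Bresler. Reducibility and statistical-computational gaps from secret leakage. *COLT*, 2020.

[5] T. Bylander. Learning linear threshold functions in the presence of classification noise. *COLT*, 1994.

[6] A. Daniely and G. Vardi. From local pseudorandom generators to hardness of learning. *COLT*, 2021.

[7] P. Diaconis and D. Freedman. Finite exchangeable sequences. *Ann. Probab.*, 1980.

[8] I. Diakonikolas, J. Diakonikolas, D. M. Kane, P. Wang and N. Zarifis. Near-optimal bounds for learning Gaussian halfspaces with random classification noise. arXiv:2307.08438, 2023.

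[9] I. Diakonikolas, J. Diakonikolas, P. Wang and N. Zarifis. Learning positive linear combinations of ReLUs in fully polynomial time. arXiv:2610.32940, 2026.

[10] I. Diakonikolas and D. M. Kane. Small covers for near-zero sets of polynomials and learning latent variable models. *FOCS*, 2020.

[11] I. Diakonikolas, C. Tzamos and D. M. Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. *STOC*, 2023; arXiv:2212.03008.

[12] A. Ghosh, A. Pananjady, A. Guntuboyina and K. Ramchandran. Max-affine regression: parameter estimation for Gaussian designs. *IEEE Trans. Inform. Theory*, 2022.

[13] S. Goel, V. Kanade, A. Klivans and J. Thaler. Reliably learning the ReLU in polynomial time. *COLT*, 2017.

[14] A. González-Sanz, G. Mordant, Á. Samperio and B. Sen. Estimation of algebraic sets: extending PCA beyond linearity. arXiv:2508.01976, 2025.

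[15] S. Hojjatinia, C. M. Lagoa and F. Dabbene. Identification of switched autoregressive and switched autoregressive exogenous systems from large noisy data sets. arXiv:1908.11713, 2019.

[16] C. Kang, H. Cho, R. Song, M. Banerjee, E. B. Laber and M. R. Kosorok. Inference for change-plane regression. arXiv:2206.06140, 2022.

[17] H. Kanj and K. Lee. Locally near optimal piecewise linear regression in high dimensions via difference of max-affine functions. arXiv:2605.06959, 2026.

[18] F. Lauer. On the complexity of piecewise affine system identification. *Automatica*, 2015.

[19] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[20] S. Lee, Y. Liao, M. H. Seo and Y. Shin. Factor-driven two-regime regression. *Ann. Statist.*, 2021.

[21] J. Li, Y. Li, B. Jin and M. R. Kosorok. Multithreshold change plane model: estimation theory and applications in subgroup identification. *Stat. Med.*, 2021.

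[22] L. Lovász. Coverings and colorings of hypergraphs. *Proc. 4th Southeastern Conf. on Combinatorics, Graph Theory and Computing*, 1973.

[23] S. Marx, E. Pauwels, T. Weisser, D. Henrion and J. B. Lasserre. Semi-algebraic approximation using Christoffel–Darboux kernel. *Constr. Approx.*, 2021.

[24] D. Mukherjee, M. Banerjee and Y. Ritov. On robust learning in the canonical change point problem under heavy tailed errors in finite and growing dimensions. arXiv:2105.11591, 2021.

[25] M. H. Seo and O. Linton. A smoothed least squares estimator for threshold regression models. *J. Econometrics*, 2007.

[26] R. Vidal, S. Soatto, Y. Ma and S. Sastry. An algebraic geometric approach to the identification of a class of linear hybrid systems. *IEEE CDC*, 2003.

[27] C. Zhang and Y. Li. Improved algorithms for efficient active learning halfspaces with Massart and Tsybakov noise. *COLT*, 2021.

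[28] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.
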